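# Ideal Polariton Gases: Arbitrary Statistics without Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose-stimulated relaxation can give a gas of non-interacting polaritons the Poisson statistics of a condensate. We show that the same master equation, with suitable constant rates, can produce any number statistics. Relaxation alone approximates every stochastic map from injected to condensed particle number that does not create particles. In particular, it turns bright thermal pulses into ground-state Fock states without postselection. An error ε requires at most $\varepsilon^{-1}\,\mathrm{polylog}(1/\varepsilon)$ modes, and this exponent is optimal at zero temperature. Under constant incoherent pumping, with one thermal phonon bath, the steady state of a finite set of excited modes can approach every Fock-diagonal state. Wigner negativity and light–matter entanglement therefore require neither polariton–polariton interactions nor a quantum drive.

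**Contents:** I. Introduction · II. The ideal polariton gas · III. Relaxation of a pulse · IV. Continuous pumping · V. Outlook · VI. Conclusions

## I. Introduction

In 1968, Fröhlich observed that pumped bosons exchanging energy with a heat bath can accumulate in their lowest mode [1]. His rate equations describe populations. To learn in which state the particles accumulate, one needs a quantum Boltzmann master equation [2], which Laussy *et al.* applied to polaritons [3].

Laussy's recent survey [4] draws a general lesson from this work: coherence buildup needs neither strong interactions nor genuine quantum effects. Its basic example has two modes, where a cold bath makes the ground state copy the distribution of the total particle number. Truly quantum polaritons are sought elsewhere, in blockade [5] or in excitation by quantum light [6].

Several regimes of this master equation have been worked out. Shishkov *et al.* solved it with pump and decay for fast thermalization, and found $g^{(2)}$ falling from 2 to 1 [7]. They obtain a Fock state when the total number is fixed beforehand [8]. Liew *et al.* found superbunching in bosonic cascades [9], and Garbe *et al.* found condensation at the boundary of a chain [10]. Ikeda and Ueda recently computed condensate fractions in a decoupling approximation [11]. Number fluctuations of Fröhlich condensates were studied by Zhang *et al.* [12] and by Wang and Wang [13], who report a negative Mandel parameter at strong pumping.

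Here we determine the full range of statistics that the equation allows, for the ground state after a pulse and for excited modes in the steady state. The closest precedents come from chemistry. Cardelli *et al.* [14] and Cappelletti *et al.* [15] showed that reaction networks can approximate any distribution, and Soloveichik *et al.* programmed such networks as register machines [16]. We borrow this programming viewpoint. Their constructions are free to choose the reactions. Ours has only one nonlinearity, the factor $1+n$ of Bose stimulation, with no catalysts and no two-particle loss, and its scattering rates obey detailed balance.

## II. The ideal polariton gas

### A. Quantum Boltzmann master equation

We consider $M$ modes $p_i$ with energies $E_0<E_1<\dots<E_{M-1}$ and Hamiltonian $H=\sum_iE_ip_i^\dagger p_i$. With $\hbar=1$ and $\mathcal L_o\rho=o\rho o^\dagger-\frac12\{o^\dagger o,\rho\}$, the master equation of Refs. [4,7,11] reads

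$$\partial_t\rho=-i[H,\rho]+\sum_i\big(\gamma_i\mathcal L_{p_i}+P_i\mathcal L_{p_i^\dagger}\big)\rho+\sum_{i\ne j}w_{i\to j}\mathcal L_{p_j^\dagger p_i}\rho .\tag{1}$$

All rates are constant in time. The phonon bath imposes

$$w_{j\to i}=w_{i\to j}\,e^{-(E_i-E_j)/k_BT},\qquad i>j,\tag{2}$$

so at $T=0$ particles only move down in energy.

The diagonal elements of $\rho$ obey a closed Markov chain. Mode $i$ loses a particle at rate $\gamma_in_i$, gains one at rate $P_i(1+n_i)$, and passes one to mode $j$ at rate

$$w_{i\to j}\,n_i(1+n_j).\tag{3}$$

Equation (1) is covariant under a phase rotation of each mode separately. Modes that start in the vacuum therefore keep a Fock-diagonal reduced state, and the chain describes them completely. We measure errors by the trace distance, which for such states is the total variation distance.

### B. Steady states

Suppose $\gamma_i>P_i$ for all $i$. The total number has drift $\sum_iP_i-\sum_i(\gamma_i-P_i)n_i$, and the vacuum can be reached from every configuration. By the Foster–Lyapunov criterion [17], the chain does not explode and converges to a unique stationary law, which satisfies

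$$\sum_i(\gamma_i-P_i)\langle n_i\rangle\le\sum_iP_i .\tag{4}$$

This law depends continuously on the scattering rates. Indeed, Eq. (4) makes the stationary laws tight, uniformly in $w$. Each balance equation has finitely many terms and so passes to the limit, and uniqueness identifies that limit. We can thus work at $T=0$ and restore a small positive temperature at the end.

## III. Relaxation of a pulse

### A. From copying to transforming

We switch off the pump, put $n$ particles in the highest mode, and record the final occupations $\mathbf m=(m_1,\dots,m_d)$ of the $d$ lowest modes. Their sum $|\mathbf m|$ cannot exceed $n$. This turns out to be the only constraint.

**Theorem 1.** *Let $N\ge2$ and $0<\varepsilon<1/2$. For each $n\le N$, let $K(\cdot|n)$ be a probability distribution supported on $|\mathbf m|\le n$, and let $S$ be the total number of nonzero entries of $K$. There is an unpumped gas at $T=0$, whose $d$ lowest modes are lossless, with*

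$$M\le d+C\,S^2N^5\,\varepsilon^{-1}\ln^{10}(SN/\varepsilon),\tag{5}$$

*whose final output is within $\varepsilon$ of $K(\cdot|n)$ for every $n\le N$. The constant $C$ is absolute, and the construction works for any distinct energies.*

For the ground state alone, $d=1$ and $S\le(N+1)^2$, so the size is polynomial in $N$. The cold two-mode solution of Ref. [4] is the case $K(m|n)=\delta_{m,n}$.

Choosing instead $K(m|n)=\delta_{m,\min(n,m_0)}$ gives the Fock state $|m_0\rangle$ from every input that has between $m_0$ and $N$ particles with high probability. For suitable $N$, this includes bright coherent and thermal pulses. At a fixed late time the finite chain depends continuously on its rates, so the result survives a small positive temperature and small losses in all modes.

We prove the theorem in the next three subsections.

### B. Bottlenecks as instructions

If each stage of a cascade is much slower than the previous one, the modes empty one after another and the cascade runs a program. The program acts on *registers* $X,Y,\dots$ that hold particles. It uses a single type of instruction.

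**$\mathrm{Offer}_a(X,Y)$.** The particles of $X$ are taken in turn. Each moves to $Y$ with probability

$$\frac{a(1+n_Y)}{1+a(1+n_Y)},\tag{6}$$

where $n_Y$ is the current content of $Y$, and otherwise stays in $X$. We write $\mathrm{Move}(X,Y)$ for the case $a=\infty$, which transfers everything.

To implement a list of $I$ instructions, we represent each register at each stage by one mode. Suppose instruction $t$ is $\mathrm{Offer}_a(X,Y)$, and that $X$ and $Y$ are then represented by modes $x_t$ and $y$. We add a relay mode $r_t$ and a fresh mode $x'$, which represents $X$ from then on, and set

$$w_{x_t\to y}=a\lambda^{-t},\qquad w_{x_t\to r_t}=\lambda^{-t},\qquad w_{r_t\to x'}=1 .\tag{7}$$

For a Move we keep only $w_{x_t\to y}=\lambda^{-t}$. Each instruction adds at most two modes.

We order the energies as $x_1>r_1>x_2>r_2>\cdots$, with the modes that no instruction empties at the bottom. Every transition then goes down. The output modes are the lowest, and the other bottom modes decay at rate $\lambda^{-I-1}$.

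With at most $N$ particles, an occupied relay empties at a rate of at least one. An occupied $x_t$ empties at a rate bounded above and below by constant multiples of $\lambda^{-t}$. Each jump therefore leaves the fastest occupied mode, except with conditional probability $O(1/\lambda)$. There are at most $NM$ jumps, so as $\lambda\to\infty$ all of them do so with probability tending to one.

In that case $x_t$ starts to empty only after all earlier instructions are complete, and its relay is vacant at each departure. Equations (3) and (7) then give exactly the probability (6). Hence every program is realized with arbitrarily small error.

Our outputs will only be targets of Moves. Their initial content therefore does not affect the result, as long as the total number of particles is at most $N$.

### C. One polariton vs several

The central operation is a filter, $\mathrm{Lone}(X,B)$. If $X$ holds exactly one particle, the filter moves it to $B$. Otherwise it changes nothing.

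The filter exploits the fact that a group leaves a mode more completely than a single particle does, because the first particle to arrive stimulates the others. This is related to the superbunching of a depleted level found in Ref. [9].

Take an integer $k$, put $a=1/k$, and let $Y$ be an empty scratch register. One *round* consists of $k^2$ repetitions of $\mathrm{Offer}_a(X,Y)$, then $\mathrm{Move}(X,B)$, then $\mathrm{Move}(Y,X)$. A single particle reaches $B$ in one round with probability

$$r=(1+1/k)^{-k^2},\qquad e^{-k}\le r\le e^{1/2-k}.\tag{8}$$

Now let $X$ hold $n$ particles, with $2\le n\le N$, and put $\theta=1/(1+2a)$. While $Y$ is empty, an offer transfers nothing with probability $(1+a)^{-n}\le\theta$. Once $Y$ is occupied, each remaining particle survives an offer with probability at most $\theta$.

Summing over the offer $j$ at which $Y$ is first occupied, the probability that anything reaches $B$ in the round is at most

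$$\theta^{k^2}+\sum_{j=1}^{k^2}\theta^{j-1}(N-1)\theta^{k^2-j}\le Nk^2\theta^{k^2-1}\le9Nk^2r^2 .\tag{9}$$

The last step uses $\theta^{-1}\le3$ and $\theta^{k^2}/r^2=[1+a^2/(1+2a)]^{k^2}\le e$.

We run $\lceil k/r\rceil\le2k/r$ rounds. A single particle fails to reach $B$ with probability at most $e^{-k}$. A group loses a member with probability at most $18Nk^3r\le30Nk^3e^{-k}$. The number of instructions is at most $6k^3e^k$.

Choosing the least $k$ with $30Nk^3e^{-k}\le\delta$ gives a filter with error at most $\delta$ and with

$$O\big(N\delta^{-1}L^6\big)\ \text{instructions},\qquad L\equiv\ln(N/\delta).\tag{10}$$

### D. Counting polaritons

We now treat the filter as exact and add up its errors at the end. Scratch registers start empty and, barring a failure, end empty.

**Comparing.** Let $U$ and $V$ hold at most one particle each. The routine $\mathrm{Compare}(U,V)$ replaces their contents by the maximum and the minimum, respectively. It moves both contents to a scratch register $Z$ and applies $\mathrm{Lone}(Z,U)$. This leaves zero or two particles in $Z$. It then repeats

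$$\mathrm{Offer}_1(Z,Z'),\quad\mathrm{Lone}(Z,U),\quad\mathrm{Lone}(Z',V),\quad\mathrm{Move}(Z',Z).$$

The offer splits a pair with probability $\frac12\cdot\frac13+\frac12\cdot\frac12=\frac5{12}$. In that case one particle goes to $U$ and the other to $V$. Otherwise the pair returns intact to $Z$. So $O(L)$ repetitions reduce the failure probability to $\delta$.

**Counting.** The routine $\mathrm{Count}(X,U)$ turns $n$ particles in $X$ into one particle in each of $U_1,\dots,U_n$, leaving $U_{n+1},\dots,U_N$ empty. It repeats

$$\mathrm{Offer}_{1/N}(X,R),\ \ \mathrm{Lone}(R,V),\ \ \mathrm{Move}(R,X),\ \ \mathrm{Compare}(U_1,V),\dots,\mathrm{Compare}(U_N,V).$$

If $X$ holds $x$ particles and $a=1/N$, the offer transfers exactly one with probability

$$\sum_{l=1}^x\frac{a}{(1+a)^l(1+2a)^{x-l}}\ge\frac{x}{e^2N}.\tag{11}$$

That particle passes to $V$, and the comparisons put it in the first vacant $U_l$. In all other cases $X$ is restored. The mean content of $X$ thus shrinks by a factor of at least $1-1/(e^2N)$ per repetition. After $\lceil e^2NL\rceil$ repetitions, $X$ is empty except with probability $\delta$. The routine uses $O(N^2L^2)$ filters.

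**Applying $K$.** We first run $\mathrm{Count}(X,U)$. Then, for $n=N,\dots,1$, we go through the outcomes $\mathbf m$ with $K(\mathbf m|n)>0$ in a fixed order. For each we do the following, with $Q$ a scratch register.

1. Apply $\mathrm{Offer}_a(U_n,Q)$ with $a/(1+a)=K(\mathbf m|n)\big/\sum_{\mathbf m'\ge\mathbf m}K(\mathbf m'|n)$.
2. For $l=n-1,\dots,1$, apply $\mathrm{Move}(U_l,Q)$ and then $\mathrm{Lone}(Q,U_l)$.
3. Run $\mathrm{Count}(Q,U')$. Move the contents of the first $m_1$ registers $U'_l$ to the first output, those of the next $m_2$ to the second, and so on. Move the rest to a waste register.

If step 1 transfers nothing, step 2 returns each particle to its place and step 3 does nothing. This is always so while $n$ exceeds the actual particle number.

When $n$ equals that number, step 1 succeeds for exactly one outcome, which is $\mathbf m$ with probability $K(\mathbf m|n)$. The particles moved in step 2 are then never alone, so all $n$ collect in $Q$, and step 3 delivers $\mathbf m$. All the $U_l$ are empty afterwards, so later steps do nothing.

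The whole program uses $O(SN^2L^2)$ filters, and at most that order of other instructions. Its failure probability is $O(SN^2L^2\delta)$. This is below $\varepsilon/2$ when $\delta$ is a small constant times $\varepsilon/[SN^2\ln^2(SN/\varepsilon)]$. Equation (10) then gives the size (5), and a large $\lambda$ makes the remaining error less than $\varepsilon/2$. ∎

### E. How many modes are needed

The factor $1/\varepsilon$ in Eq. (5) cannot be avoided, even for two particles.

**Theorem 2.** *Consider an unpumped gas of $M\ge2$ modes at $T=0$, with arbitrary losses, and let $\varepsilon\le1/4$. Suppose that at some time $t$, one injected particle is in the ground state with probability at most $\varepsilon$, whereas two particles injected in the same mode are both there with probability at least $1-\varepsilon$. Then*

$$M\ln M\ge\frac{2}{e\,\varepsilon}.\tag{12}$$

Let $u_s(x)$ be the probability that a single particle, in mode $x$ at time $s$, is in the ground state at time $t$. We treat loss as an unstimulated jump to a state where $u=0$. Then $\partial_su_s(x)=-\sum_zw_{x\to z}[u_s(z)-u_s(x)]$.

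Label the two particles and call their positions $x$ and $y$. By Eq. (3) they move independently, except that a jump onto the partner's mode has twice its usual rate. Put

$$\Delta=u_s(x)-u_s(y),\qquad W=w_{x\to y}+w_{y\to x},$$

with $W=0$ if $x=y$ or if a particle has been lost. Let $\phi(\Delta)=|\Delta|^\alpha$ with $\alpha\ge2$.

The unstimulated motion of the first particle contributes to the drift of $\phi(\Delta)$ the amount

$$\sum_zw_{x\to z}\Big\{\phi\big(u_s(z)-u_s(y)\big)-\phi(\Delta)-\phi'(\Delta)\big[u_s(z)-u_s(x)\big]\Big\}.$$

Every term is nonnegative by convexity, and the term $z=y$ equals $(\alpha-1)w_{x\to y}|\Delta|^\alpha$. Stimulation adds $-w_{x\to y}|\Delta|^\alpha$. Including the second particle, the drift is at least $(\alpha-2)W|\Delta|^\alpha$.

At time $t$, $|\Delta|$ equals one if exactly one particle is in the ground state, and zero otherwise. The probability $\sigma$ of this event therefore obeys

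$$\sigma\ge|\Delta_0|^\alpha+(\alpha-2)\Big\langle\int_0^tW|\Delta|^\alpha ds\Big\rangle .\tag{13}$$

The sum $u_s(x)+u_s(y)$ drifts only through stimulation, by at most $W|\Delta|$ in absolute value. Let $\bar n_1$ and $\bar n_2$ be the mean ground-state populations for one and two injected particles. Then

$$1\le2-4\varepsilon\le\bar n_2-2\bar n_1\le\Big\langle\int_0^tW|\Delta|\,ds\Big\rangle .$$

Separated particles reunite at rate $2W$. At $T=0$ each reunion takes place in a lower mode than the previous one, so $\langle\int_0^tW\,ds\rangle\le M/2$. Hölder's inequality and Eq. (13) now give

$$\varepsilon\ge\sigma\ge(\alpha-2)(M/2)^{1-\alpha}.$$

Taking $\alpha=2+1/\ln M$ yields Eq. (12). ∎

Together, Theorems 1 and 2 show that the optimal size for this task is $M=\varepsilon^{-1+o(1)}$.

## IV. Continuous pumping

### A. Every diagonal state as a steady state

A pulse supplies a starting time and an empty system. A constant pump supplies neither, yet the gas can generate both by itself.

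**Theorem 3.** *Let $\mathcal P$ be any probability distribution on $\mathbb N^d$, and let $\varepsilon>0$. There is an $M$ such that, for any $M$ distinct energies and all sufficiently low $T>0$, the following holds. There are constant rates obeying Eq. (2), with $\gamma_i>P_i$ and only two modes pumped, for which the steady state of modes $1,\dots,d$ is within $\varepsilon$ of*

$$\sum_{\mathbf m}\mathcal P(\mathbf m)\,|\mathbf m\rangle\langle\mathbf m| .\tag{14}$$

Every steady state reached from the vacuum is diagonal. The theorem thus identifies the closure of the set of such reduced states exactly.

Two consequences follow for $\mathcal P$ concentrated on one number $m\ge1$. For odd $m$, the Wigner function at the origin, which is proportional to the mean parity, is negative once $\varepsilon<1/2$. Also, a resonant polariton Fock state has photon–exciton Schmidt weights $2^{-m}\binom mj\le1/2$. No separable state has a fidelity with it above its largest Schmidt weight. With the upper branch empty, the steady state is therefore entangled once $\varepsilon<1/2$.

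The gas that proves the theorem has three parts, in decreasing order of energy: a source of rare bursts, a cascade from Theorem 1, and a store that contains the target modes. We describe the store first. By truncating $\mathcal P$, we may assume $|\mathbf m|\le\bar m$.

### B. Flushing and loading

The store has waiting modes $h_1,\dots,h_d$, the targets $1,\dots,d$, and the ground state, which serves as a drain. Its rates are

$$w_{h_i\to i}=v,\qquad w_{i\to0}=1/v,\qquad\gamma_0=\sqrt F .\tag{15}$$

Suppose for now that deliveries arrive as a Poisson process of unit rate. Each puts $F$ particles in the drain and an independent sample $\mathbf m$ of $\mathcal P$ in the waiting modes. The drain first stimulates the old particles out of the targets and then decays, after which the new particles move in.

This *ideal store* is ergodic, with Lyapunov function $n_0+\sum_i(2n_i+3n_{h_i})$. Call its stationary law $\mu$. Flux balance bounds the mean populations of the waiting modes, the targets and the drain by $\bar m/v$, $\bar mv$ and $(F+\bar m)/\sqrt F$, respectively.

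Let $\mathcal G$ be the generator between deliveries and $\mathcal D$ the delivery kernel. Stationarity reads $\mu(\mathcal G+\mathcal D-1)=0$, that is,

$$\mu=\int_0^\infty e^{-\tau}\,\mu\,\mathcal D\,e^{\tau\mathcal G}\,d\tau .\tag{16}$$

So we may start from $\mu$, make one delivery, and wait an independent exponential time $\tau$ of mean one. The waiting modes are empty before this delivery, except with probability $\bar m/v$. Assume this, fix $v$, let $F\to\infty$, and put $s=F^{-1/4}$. Each of the following holds with probability tending to one.

- No particle leaves a waiting mode before time $s$. The probability of such a jump is at most $s\bar mv(1+\bar mv)$.
- At least $F/3$ of the delivered particles stay in the drain until time $F^{-1/2}$, since each does so independently with probability $1/e$.
- The targets are empty at time $F^{-1/2}$. Given the previous item, the mean number of survivors is at most $\bar mv\,e^{-\sqrt F/(3v)}$.
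- The drain is empty at time $s$. The mean number of survivors is $O(Fe^{-F^{1/4}})$.
- The waiting time satisfies $\tau>s$.

At time $s$, the store thus holds only the new sample, in the waiting modes. The remaining time $\tau-s$ is again exponential. Some particle is still waiting at $\tau$ with probability at most $\bar m/(1+v)$. Some particle has reached the drain with probability at most $\bar m/v$.

The law of the targets under $\mu$ is therefore within $3\bar m/v+o(1)$ of $\mathcal P$. We fix $v$, and then $F$, to make this less than $\varepsilon$, and put $N_0=F+\bar m$.

### C. Bursts from a constant pump

The source has five modes, $b_1>b_2>b_3>b_4>g$, above the input mode $X$ of the cascade. Its rates are

$$P_{b_1}=P_g=1,\qquad\gamma_{b_l}=2,\qquad\gamma_g=1+\eta,$$

$$w_{b_l\to b_{l+1}}=w_{b_l\to g}=\Lambda\quad(l\le3),\qquad w_{b_4\to X}=\Lambda ,\tag{17}$$

with $0<\eta\le1$. All modes below $g$ will also have a positive loss rate.

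For large $\Lambda$, a particle pumped into $b_1$ reaches $X$ only if it escapes stimulated capture by the gate mode $g$ three times. When $g$ holds $n$ particles, this has probability $f_n=(n+2)^{-3}$. In the limit, the gate is an autonomous birth–death chain that emits particles into $X$:

$$n\to n+1\ \text{ at rate }n+2-f_n,\qquad n\to n-1\ \text{ at rate }(1+\eta)n,\qquad\text{emission at rate }f_n .\tag{18}$$

**The limit holds for steady states.** Write the full generator as $\mathcal G_0+\Lambda\mathcal G_1$. The stationary laws are tight by Eq. (4), and flux balance gives $\langle n_{b_l}\rangle=O(1/\Lambda)$.

Take a finitely supported function $\varphi$ of the configurations in which the $b_l$ are empty. Extend it to all configurations by letting $\hat\varphi$ be its mean after $\mathcal G_1$ alone has emptied those modes. Then $\hat\varphi$ has finite support and $\mathcal G_1\hat\varphi=0$, so $\langle\mathcal G_0\hat\varphi\rangle=0$. When the $b_l$ are empty, $\mathcal G_0\hat\varphi$ equals the reduced generator applied to $\varphi$. Every limit point is therefore the unique stationary law of the reduced chain. We work with that chain from now on.

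**The gate is rarely open.** Its stationary law is

$$\pi_n\propto(n+1)(1+\eta)^{-n}\prod_{l<n}\big[1-(l+2)^{-4}\big].$$

The product lies between $1/2$ and $1$. Hence

$$\pi_0\ge\eta^2/4,\qquad\pi_n\le2(n+1)\eta^2,\qquad J\equiv\langle f_n\rangle\le2\eta^2,\qquad\langle n\rangle=\frac{2-J}{\eta},\tag{19}$$

where $J$ is the emitted flux.

**The gate closes quickly.** Since $f_n\le1/8$, the gate stochastically dominates the linear chain with birth rate $n+15/8$ and the same death rate, started from zero. That chain has generating function $[1+\zeta_t(1-z)]^{-15/8}$, with $\zeta_t=(1-e^{-\eta t})/\eta$. It therefore takes the value $n$ with probability at most $(n+1)G(t)$, where $G(t)=(1+\zeta_t)^{-15/8}$.

As $f_n$ is decreasing and $\sum_n(n+1)f_n<1$, we obtain, from any initial gate population,

$$\langle f_{n(t)}\rangle\le G(t),\qquad\Pr[n(t)=0]\le G(t).\tag{20}$$

Put $\ell=\eta^{-3/2}$. Since $\zeta_t\ge\frac12\min(t,1/\eta)$, for $1\le D\le\ell$ we have

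$$\int_0^\ell G\,dt=O(1),\qquad\int_D^\ell G\,dt=O\big(D^{-7/8}+\eta^{3/8}\big).\tag{21}$$

**The emissions form independent bursts.** We use the blocking method of extreme-value theory [18]. Take a window of length at most $B\eta^{-2}$ in the stationary process, with $B$ fixed. Divide it into gaps of length $\ell'=\eta^{-5/4}$ alternating with blocks of length $\ell$, starting with a gap. Four properties hold as $\eta\to0$.

*(i) The mean number of emissions is at most $2B$. With probability tending to one, none falls in a gap or in the last two blocks.* This follows from $J\le2\eta^2$ and $\ell'/\ell\to0$.

*(ii) The probability that some block contains two emissions more than $D$ apart is $O(BD^{-7/8})+o(1)$.* By Eq. (20), the mean number of such pairs is at most $B\eta^{-2}J\int_D^\ell G\,dt$, and Eq. (21) applies.

*(iii) Up to an error $o(1)$ in total variation, the emission patterns of the blocks are independent of each other and of the configuration at the start of the window.*

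To see this, run two independent stationary gates until they meet, and together afterwards. They never cross. The drift of each is $2-f_n-\eta n$, so their distance $\xi$ obeys $\partial_t\langle\xi\rangle\le-\eta\langle\xi\rangle+2J$. After one gap,

$$\langle\xi\rangle\le4\eta^{-1}e^{-\eta^{-1/4}}+4\eta=O(\eta).$$

This bounds the mean error made by resampling the gate from $\pi$ at the start of a block. There are $O(\eta^{-1/2})$ blocks, so the total error vanishes.

*(iv) Call a block large if it has at least $N_0$ emissions. The probability $q$ of this event satisfies $c\eta^2\ell\le q\le2\eta^2\ell$, with $c>0$ depending only on $N_0$.*

The upper bound follows from $q\le J\ell$. For the lower bound, the mean time spent at $n=0$ during the first $\ell-1$ time units of a block is $\pi_0(\ell-1)$. Given a visit to zero, this mean time is $O(1)$ by Eqs. (20) and (21). A visit therefore has probability at least a constant times $\eta^2\ell$. With a probability independent of $\eta$, the gate then stays at zero for one time unit and emits at least $N_0$ particles.

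### D. Assembling the gas

Let $\nu=q/(\ell+\ell')$ be the rate of large blocks. By (iv), $c\eta^2/2\le\nu\le2\eta^2$. We multiply the store rates (15) by $\nu$, and give a loss rate $\eta^3$ to each mode below $g$ that has none.

Each emitted particle visits each mode at most once. By flux balance, the mean population of the store is thus at most $(J/\nu)(1/v+v+1/\sqrt F)$. This is bounded independently of $\eta$ and of the cascade.

We now fix the remaining parameters in the following order.

1. Choose $N_1$ so that the store holds at most $N_1$ particles, except with probability $\varepsilon$.
2. Choose $A$ so that the ideal store, started from any of these finitely many configurations, is within $\varepsilon$ of $\mu$ at time $A$. The window has length $A/\nu$, so we may take $B=2A/c$.
3. Choose an integer $N\ge\max(2,\,N_0,\,N_1+2B/\varepsilon)$. By (i), the window has at most $N-N_1$ emissions, except with probability $\varepsilon$.
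4. Choose $D$ so that the probability in (ii) is at most $\varepsilon+o(1)$.
5. Take the cascade of Theorem 1, with error $\varepsilon/N$ and outputs $h_1,\dots,h_d$ and $0$, for the following map. If $n<N_0$, it discards everything. If $N_0\le n\le N$, it sends $F$ particles to the drain and a sample of $\mathcal P$ to the waiting modes.
6. Slow this cascade by a common factor, so that with at most $N$ particles it makes a jump during a time $D$ with probability at most $\varepsilon/N$.

None of these choices depends on $\eta$, which we now send to zero. The mean population of the cascade is $O(J)$, so it is empty at the start of the window with probability tending to one.

Condition on the initial configuration and on the emission times, and exclude the exceptional events above. There are at most $N$ nonempty blocks. For each, all particles arrive in $X$ before the cascade makes a jump, except with probability $\varepsilon/N$. The cascade then applies the prescribed map, again except with probability $\varepsilon/N$.

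The processing time is bounded in probability, uniformly in $\eta$. With probability tending to one, processing therefore ends before the next block begins. The store, whose rates are $O(\eta^2)$, makes no jump in the meantime. The added losses act during the window with probability $O(\eta)$.

The store thus receives one ideal delivery per large block, and nothing else. In time units of $1/\nu$, the blocks are spaced by $q\to0$. By (iii), each is large independently with probability $q$. The delivery times therefore converge to a unit-rate Poisson process, independent of the initial configuration.

By step 2, the store ends the window within a fixed multiple of $\varepsilon$ of $\mu$, for small enough $\eta$. The gas is stationary, so this is also its steady-state law. By Sec. IV B, the targets are then within a fixed multiple of $\varepsilon$ of $\mathcal P$.

We fix such an $\eta$, then a large finite $\Lambda$, and finally restore $T>0$ by the continuity shown in Sec. II B. Each step adds an arbitrarily small error. Rescaling $\varepsilon$ proves Theorem 3. ∎

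## V. Outlook

These are existence results for Eq. (1), with rates chosen freely subject to Eq. (2). The rates span a range that is exponential in the length of the cascade, and they are far from those of a natural microcavity. Fock states are also predicted with far fewer elements when a Kerr nonlinearity is available [19]. Finding a small, realistic cascade with measurable Wigner negativity is a natural next problem.

Two theoretical questions remain open here. Theorem 3 uses the ground state as a drain, so it does not cover the ground state itself under continuous pumping. Theorem 2 counts reunions at $T=0$, and we do not know whether thermal recycling of particles can reduce the number of modes.

Equation (13) also identifies something that an unpumped ideal gas cannot do. For $\alpha=2$ it reads $\sigma\ge\Delta_0^2$, at any temperature. Suppose a single particle from one input always ends in the ground state, and a single particle from another input never does. Then exactly one of them ends there when both are injected. Stimulation can distinguish one particle from two in the same mode, but it cannot make two otherwise certain paths deflect each other in this way, as a collision can.

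## VI. Conclusions

Coherence buildup without interactions is one case of a general property of the quantum Boltzmann master equation. Relaxation can approximate every map of the particle number that does not increase it, with a size that is optimal in the error up to logarithms at zero temperature. Constant incoherent pumping can sustain any Fock-diagonal state of finitely many excited modes. This extends the argument of Ref. [4] that interactions are dispensable, and also limits its classical reading: in this model, the absence of interactions does not imply that the condensate is classical.
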